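\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb,bm}

\title{Exact critical velocities and a vanishing energy barrier in spin-orbit coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We determine analytically when a Bose-Einstein condensate with Rashba and Dresselhaus spin-orbit coupling satisfies Landau's criterion. For flow along the axis of stronger coupling, three explicit inequalities control the excitations of every wave vector. They give the critical flowing speed for both cross helicities at any coupling and interaction strength. We then go beyond Bogoliubov theory for the two-dimensional Rashba condensate and prove two facts: ({\it i}) every subcritical flow of nonzero speed $v$ is protected by an energy barrier; ({\it ii}) at fixed velocity relative to the wall, this barrier is of exact order $\sqrt v$ as $v\to0$. The ground state has no barrier against a wall moving in any direction, including the two directions in which its Landau velocity is nonzero.}

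\begin{document}
\maketitle

According to Landau, a fluid moves without friction as long as no excitation can lower its energy in the frame of the wall \cite{landau}. In an ordinary superfluid this depends only on the relative velocity of fluid and wall. Spin-orbit coupling (SOC), which can be engineered for cold atoms \cite{lin,review}, removes Galilean invariance and makes the two velocities independent parameters.

Zhu, Zhang and Wu showed that a Bose-Einstein condensate (BEC) with Rashba SOC therefore has different critical flowing and dragging speeds, and that its stability depends on the cross helicity of the flow \cite{zzw}. They obtained the flowing speed numerically (see also Ref.~\cite{zw}), and found that the dragging speed, minimized over directions, is zero. Related results followed for Raman \cite{zheng,ozawa,yu} and Weyl \cite{liao} coupling. For the Rashba ground state, later work found that the Landau velocity survives when the obstacle moves along the condensate momentum or against it \cite{he,epjd,kato}. Kato, Zhang and Saito gave formulas for these two speeds, which are thresholds of modes propagating along that axis \cite{kato}.

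Two questions remain. The first is whether an oblique mode can become unstable earlier. Without an answer, an axial threshold is only an upper bound on the critical velocity. The second is whether Landau's criterion, which concerns infinitesimal perturbations, implies that the state is protected by an energy barrier.

In this Letter we address both within Gross-Pitaevskii theory. We derive an exact criterion, Eq.~(\ref{crit}), that includes all wave vectors. It yields the critical flowing speed, Eq.~(\ref{vc}), and its extension to mixed Rashba and Dresselhaus SOC. We also find exactly when the known forward dragging speed is correct. For the full nonlinear energy in two dimensions, we prove that the Rashba flowing speed is the true threshold of metastability, whereas the two surviving dragging speeds are not. The barrier closes as $\sqrt v$ when the flow speed $v$ tends to zero, Eq.~(\ref{law}).

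\textit{Model}:~We set $\hbar$, the atomic mass and the background density to one. The energy of the pseudospin-$1/2$ condensate is
\begin{align}
\mathcal H=\int d^2r\Big\{&\Psi^\dagger\Big(\frac{\hat p^2}{2}+\gamma\sigma_x\hat p_y-\lambda\sigma_y\hat p_x\Big)\Psi\notag\\
&+\frac a2(\Psi^\dagger\Psi)^2+\frac b2(\Psi^\dagger\sigma_z\Psi)^2\Big\},
\end{align}
with $\gamma>0$ and $0\le\lambda\le\gamma$. Rashba SOC is the case $\lambda=\gamma$. In terms of the intraspin and interspin interactions $C_1$ and $C_2$,
\begin{equation}
a=\frac{C_1+C_2}{2}>0,\qquad b=\frac{C_1-C_2}{2}\ge0 .
\end{equation}

Let $e_\pm=(1,\pm1)^T/\sqrt2$. The plane wave $e^{iky}e_-$ with $k>0$ is a stationary flow of velocity $v=k-\gamma$ along $y$. It is a ground state for $k=\gamma$ \cite{wang}. Its cross helicity is positive for $k>\gamma$ and negative for $k<\gamma$.

Let the wall move along $y$ with velocity $u$, and write $\Psi=e^{iky}(\phi e_-+\chi e_+)$ and $n=|\phi|^2+|\chi|^2$. In the frame of the wall, the grand-canonical energy measured from the plane wave is
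\begin{align}
E=\int d^2r\Big\{&\tfrac12|\nabla\phi|^2+\tfrac12|\nabla\chi|^2+2\gamma k|\chi|^2\notag\\
&+\alpha\,\mathrm{Im}(\phi^*\partial_y\phi)+\beta\,\mathrm{Im}(\chi^*\partial_y\chi)\notag\\
&+2\lambda\,\mathrm{Re}(\phi^*\partial_x\chi)+\frac a2(n-1)^2\notag\\
&+2b\,(\mathrm{Re}\,\phi^*\chi)^2\Big\},\label{E}
\end{align}
where total derivatives are dropped. We use the abbreviations
\begin{align}
\alpha&=k-\gamma-u,&\beta&=k+\gamma-u,\notag\\
m&=\sqrt{\gamma k},&M&=\sqrt{\gamma k+b}.
\end{align}

Landau's criterion states that the part of $E$ quadratic in $(\phi-1,\chi)$ is nonnegative \cite{wuniu}. Denote the Fourier amplitudes of $\mathrm{Re}\,\phi-1$, $\mathrm{Im}\,\phi$, $\mathrm{Re}\,\chi$ and $\mathrm{Im}\,\chi$ by $z_1$, $-iz_2$, $-iz_3$ and $-z_4$. The quadratic part at wave vector $\mathbf q$ then has a real symmetric matrix, so it is enough to test it on real $z$:
\begin{align}
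Q={}&\tfrac12q^2|z|^2+2(az_1^2+M^2z_3^2+m^2z_4^2)\notag\\
&+2q_y(\alpha z_1z_2+\beta z_3z_4)+2\lambda q_x(z_1z_3+z_2z_4).\label{Q}
\end{align}
A third dimension would only add $q_z^2|z|^2/2$, so the Landau thresholds below hold there as well.

\textit{Critical velocities}:~Our first result is the following. \emph{For $u\le k$, Landau's criterion holds if and only if}
\begin{equation}
\lambda\le m,\qquad \alpha^2\le a,\qquad \beta\le M+m.\label{crit}
\end{equation}
The range $u\le k$ includes every flow past a wall at rest.

Necessity follows from the two axes. Put $e=q^2/2$. For $q_y=0$ the $(z_2,z_4)$ block of $Q$ has determinant $e(e+2m^2-2\lambda^2)$. For $q_x=0$ the two blocks have determinants
\begin{align}
&e\,(e+2a-2\alpha^2),\notag\\
&(e-2Mm)^2+2e\,[(M+m)^2-\beta^2].\label{axis}
\end{align}
These are nonnegative for all $e$ only if Eq.~(\ref{crit}) holds.

To prove sufficiency, we minimize $Q$ over $\mathbf q$ at fixed $z$. The minimum is $2\Delta/|z|^2$, where
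\begin{align}
\Delta={}&(az_1^2+M^2z_3^2+m^2z_4^2)|z|^2\notag\\
&-(\alpha z_1z_2+\beta z_3z_4)^2-\lambda^2(z_1z_3+z_2z_4)^2.\label{Delta}
\end{align}
This is a quadratic in $z_2$,
\begin{equation}
\Delta=Lz_2^2-2\kappa z_1z_3z_4\,z_2+G,\qquad\kappa=\alpha\beta+\lambda^2 .
\end{equation}
With $w_j=z_j^2$ and an arbitrary real number $c$, the coefficients are
\begin{align}
L={}&(a-\alpha^2)w_1+M^2w_3+(m^2-\lambda^2)w_4,\notag\\
G={}&(cw_1+Mw_3-mw_4)^2+(a-c^2)w_1^2\notag\\
&+w_1(Vw_3+Uw_4)+[(M+m)^2-\beta^2]w_3w_4,\notag\\
U={}&a+m^2+2cm,\qquad V=a+M^2-\lambda^2-2cM.\label{LG}
\end{align}
Landau's criterion is thus equivalent to $L\ge0$, $G\ge0$ and $LG\ge\kappa^2w_1w_3w_4$.

Suppose that $\lambda\le m$, $\alpha^2\le a$ and $|\beta|\le M+m$. If $c^2\le a$, then $U\ge0$. If also $V\ge0$, then
\[
LG\ge w_1\,[M^2w_3+(m^2-\lambda^2)w_4]\,(Uw_4+Vw_3).
\]
By the Cauchy-Schwarz inequality, it is therefore enough to find $c$ with
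\begin{equation}
c^2\le a,\quad V\ge0,\quad M\sqrt U+\sqrt{(m^2-\lambda^2)V}\ge|\kappa|.\label{test}
\end{equation}

Now regard the parameters of Eq.~(\ref{Delta}) as independent. At fixed $\alpha$ and $\beta$, $\Delta$ increases with $a$, $M$ and $m$, and decreases with $\lambda$. We may therefore lower $a$ to $\alpha^2$ and raise $\lambda$ to $\min(\gamma,m)$. The assumption $u\le k$ gives $\alpha+\beta\ge0$ and $\beta\ge\gamma\ge\lambda$. There are two cases.

If $\beta-\lambda\le M$, lower $m$ to $\lambda$ and $M$ to $\beta-\lambda$. Since $\beta-\alpha=2\gamma\ge2\lambda$ and $\alpha+\beta\ge0$, we have $\alpha+\lambda=sM$ for some $|s|\le1$. The choice $c=s\alpha$ gives
\[
V=(1-s^2)M^2,\quad U\ge(\alpha+s\lambda)^2,\quad\kappa=M(\alpha+s\lambda),
\]
and Eq.~(\ref{test}) holds.

If $\beta-\lambda>M$, then $M\ge m\ge\beta-M>\lambda$, so that $\lambda=\gamma$. Lower $m$ to $\beta-M$ and use units with $\gamma=1$. Then $M=1+r$ and $m=1+s$ with $r,s>0$, and $\alpha=r+s$. Choose $c=r-s$, and put $A=M^2$, $D=m^2-1$ and $T=rs$. Substitution gives
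\[
U=A+4T,\quad V=D+4T,\quad\kappa=A+D+2T.
\]
Using $\sqrt{UV}\ge\sqrt{AD}+4T$ and $\sqrt{AD}\ge T$, we find
\[
(\sqrt{AU}+\sqrt{DV})^2-\kappa^2\ge8T\sqrt{AD}-4T^2\ge0 .
\]
This is Eq.~(\ref{test}), and the proof of Eq.~(\ref{crit}) is complete.

Consider first a Rashba BEC flowing past a wall at rest. The first inequality in Eq.~(\ref{crit}) requires $k\ge\gamma$, and the second requires $v\le\sqrt a$. The third becomes
\begin{equation}
b\ge(k+\gamma)(\sqrt k-\sqrt\gamma)^2=\frac{v^2}{1+\sqrt{1-v^2/(2\gamma+v)^2}}.\label{spin}
\end{equation}
The right-hand side increases with $k$ for $k>\gamma$. Hence the critical flowing speed is
\begin{equation}
v_c=\min(\sqrt a,\,v_s),\qquad(2b-v_s^2)(2\gamma+v_s)^2=b^2,\label{vc}
\end{equation}
where $v_s$ is the unique root between $\sqrt b$ and $\sqrt{2b}$.

As $\gamma$ grows from zero to infinity, $v_s$ increases from $\sqrt b$ to $\sqrt{2b}$. This accounts for the two regimes seen numerically in Ref.~\cite{zzw}. For $a\ge2b$, that is $C_1\le3C_2$, we always have $v_c=v_s$, with limit $\sqrt{C_1-C_2}$. For $b<a<2b$, $v_c$ equals $\sqrt a$ exactly when $\gamma$ is at least
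\begin{equation}
\gamma_*=\frac12\Big(\frac{b}{\sqrt{2b-a}}-\sqrt a\Big).\label{gstar}
\end{equation}
For $a\le b$, $v_c=\sqrt a$ at every $\gamma$.

Consider next the Rashba ground state, $k=\gamma$, dragged along $y$. For $u<0$, Eq.~(\ref{crit}) gives the critical speed $\min(\sqrt a,\sqrt{\gamma^2+b}-\gamma)$. For $C_2\ge0$ this is the backward speed of Ref.~\cite{kato}, now established against all modes. The forward speed given there is $\sqrt a$, which is always an upper bound by Eq.~(\ref{axis}). We find that \emph{the forward Landau speed equals $\sqrt a$ if and only if}
\begin{equation}
\sqrt{\gamma^2+b}\ \ge\ \frac{(\sqrt a-\gamma)^2}{\sqrt a+\gamma}.\label{fwd}
\end{equation}

To see this, set $\gamma=1$ and $u=c=\sqrt a$. Then $L=M^2w_3$, $U=(c+1)^2$ and $\kappa=(c-1)^2$. Letting $w_3\to0$ with $w_4=cw_1$ in $LG\ge\kappa^2w_1w_3w_4$ gives Eq.~(\ref{fwd}). Conversely, for $c\le1$ Eq.~(\ref{crit}) applies. For $c>1$ lower $M$ to $(c-1)^2/(c+1)$. Then $c-M\ge1$, so $V=(c-M)^2-1\ge0$. Also $|\beta|=|2-c|\le M+1$ and $M\sqrt U=\kappa$, so Eq.~(\ref{test}) holds. Since $Q$ is affine in $u$, all speeds between $0$ and $\sqrt a$ are then stable too.

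Equation~(\ref{fwd}) is automatic for $a\le9\gamma^2$, but it can fail at stronger interaction. For $a=16\gamma^2$ and $\gamma\le M<9\gamma/5$, for example, every axial mode is still stable at $u=\sqrt a$, while some oblique mode is not. The restriction on $u$ in Eq.~(\ref{crit}) therefore cannot simply be dropped.

\textit{Rashba and Dresselhaus SOC}:~For $\lambda<\gamma$, Eq.~(\ref{crit}) gives the critical flowing speed along $y$ for each cross helicity. For positive helicity it is Eq.~(\ref{vc}), independently of $\lambda$. For $k<\gamma$ the right-hand side of Eq.~(\ref{spin}) decreases with $k$, from $\gamma^2$ to zero. Let $k_-$ be the point where it equals $b$, with $k_-=0$ if $b\ge\gamma^2$. The critical speed for negative helicity is
\begin{equation}
v_c^-=\min\Big(\sqrt a,\ \gamma-k_-,\ \frac{\gamma^2-\lambda^2}{\gamma}\Big).\label{neg}
\end{equation}
The three entries come from phonons along the flow, spin waves along the flow, and long waves across the flow. The last one vanishes for Rashba SOC.

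\textit{Energy barrier}:~We now take $\lambda=\gamma$, $b>0$ and $v\ge0$ in the infinite plane, and keep all nonlinear terms. Let $d=u-v$ be the velocity of the wall relative to the fluid. Integration by parts turns Eq.~(\ref{E}) into $E=F-dP$, where
\begin{align}
F={}&\int d^2r\Big\{\tfrac12|S_1|^2+\tfrac12|S_2|^2+2\gamma v|\chi|^2\notag\\
&\qquad+\frac a2(n-1)^2+2b(\mathrm{Re}\,\phi^*\chi)^2\Big\},\notag\\
S_1={}&\partial_x\phi+i\partial_y\chi-2\gamma\chi,\qquad S_2=\partial_x\chi+i\partial_y\phi,\notag\\
P={}&\int d^2r\ \mathrm{Im}\,[(\phi^*-1)\partial_y\phi+\chi^*\partial_y\chi].\label{F}
\end{align}
Let $F_2$ and $P_2$ be the quadratic parts of $F$ and $P$. Landau's criterion, $F_2\ge dP_2$, holds for $d$ in an interval $I(v)$. By Eq.~(\ref{crit}), $I(0)$ contains a neighbourhood of zero. Since $F_2$ increases with $v$, $I(v)$ contains $I(0)$.

Consider paths $\psi=(\phi,\chi)$ that start at the plane wave $(1,0)$ and end at a state with $E<0$. We require $(\phi-1,\chi)$ to vary continuously in the Sobolev space $H^1$; vortices are allowed. The barrier $B$ is the infimum over such paths of the largest value of $E$ on the path. Clearly $B=0$ when $d$ lies outside $I(v)$. Our second result has three parts.

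({\it i}) \emph{For $v=0$, $B=0$ for every nonzero wall velocity, in any direction.}

({\it ii}) \emph{For $v>0$ and $d\ne0$ in the interior of $I(v)$, $B>0$.}

({\it iii}) \emph{For fixed $d\ne0$ in the interior of $I(0)$, there are constants $B_1,B_2>0$ such that, for all small $v$,}
\begin{equation}
B_1\sqrt v\le B\le B_2\sqrt v.\label{law}
\end{equation}

In particular, for a wall at rest, $B>0$ when $0<v<v_c$ and $B=0$ when $v>v_c$.

We begin with the upper bounds. Let $\Theta$ and $N$ be smooth, compactly supported functions of $X=\epsilon x$ and $Y=\epsilon^2y$. Subscripts will denote derivatives. Take
\begin{align}
\phi&=\sqrt{1+\epsilon^2N-\eta^2}\;e^{i\Theta},\notag\\
\chi&=i\eta\,e^{i\Theta},\qquad\eta=\epsilon\,\Theta_X/2\gamma .\label{trial}
\end{align}
Then $n=1+\epsilon^2N$, $\mathrm{Re}\,\phi^*\chi=0$, $S_1=O(\epsilon^3)$ and
\[
e^{-i\Theta}S_2=-\epsilon^2\Big(\Theta_Y+\frac{\Theta_X^2}{2\gamma}\Big)+i\epsilon^2\frac{\Theta_{XX}}{2\gamma}+O(\epsilon^4).
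\]
With integrals now taken over $X$ and $Y$, $P=\epsilon\int N\Theta_Y$. We choose $N=d\,\Theta_Y/a$, which leaves the particle number unchanged, and obtain
\begin{align}
E&=\frac\epsilon2J+\frac{v}{2\gamma\epsilon}\int\Theta_X^2+O(\epsilon^3),\label{Etrial}\\
J&=\int\Big[\Big(\Theta_Y+\frac{\Theta_X^2}{2\gamma}\Big)^2+\frac{\Theta_{XX}^2}{4\gamma^2}-\frac{d^2}{a}\Theta_Y^2\Big].\notag
\end{align}

The first two terms of $J$ are the elastic energy of a smectic liquid crystal. Such elasticity is known for superfluids that choose a direction of momentum spontaneously \cite{choi,jian,frazier}. In the harmonic approximation, $J\ge0$ whenever $d^2\le a$. However, a smectic can relieve a dilation by folding its layers into a zigzag, as in the Helfrich-Hurault instability \cite{hh}. Here the folding cancels the first term of $J$ without affecting the last. We now use it to make $J$ negative for any $d\ne0$.

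For $\Theta=\gamma Kf(X,KY)$ we have
\[
J=\gamma^2K^3\!\int\Big[\Big(f_Y+\frac{f_X^2}{2}\Big)^2-\frac{d^2}{a}f_Y^2\Big]+\frac K4\int f_{XX}^2 .
\]
Since $K$ can be large, it suffices to make the ratio $\|f_Y+f_X^2/2\|/\|f_Y\|$ arbitrarily small, where $\|\cdot\|$ is the $L^2$ norm.

Fix nonzero, smooth, compactly supported functions $h(Y)$ and $\Gamma(X)$. Choose another such function $j(Y)$ with $\int j=\int h^2$, spread so widely that $\|j\|$ is small. Then $g(Y)=\int_{-\infty}^Y(j-h^2)$ has compact support. Let $\zeta$ be a smooth periodic function for which the mean square $\mu^2$ of $\zeta'^2-1$ is small; a rounded triangle wave of slopes $\pm1$ will do. Define
\begin{equation}
f=\Gamma(X/R)^2g(Y)+\frac{\sqrt2}{R}\,\zeta(RX)\,\Gamma(X/R)\,h(Y).
\end{equation}
Uniformly as $R\to\infty$,
\begin{align*}
f_Y&=\Gamma^2(j-h^2)+O(1/R),\\
f_Y+f_X^2/2&=\Gamma^2[\,j+(\zeta'^2-1)h^2]+O(1/R).
\end{align*}
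The ratio is therefore asymptotically at most $(\|j\|+\mu\|h^2\|)/\|j-h^2\|$, which is as small as we wish.

Fix a $\Theta$ with $J<0$, and follow the path $(t\Theta,tN)$ with $0\le t\le1$. By Eq.~(\ref{Etrial}), $E=O(\epsilon+v/\epsilon)$ along the whole path. The end point has $E<0$ if $\epsilon$ and $v/\epsilon^2$ are small. For $v>0$, taking $\epsilon$ to be a large multiple of $\sqrt v$ gives the upper bound in Eq.~(\ref{law}). For $v=0$, letting $\epsilon\to0$ gives $B=0$.

If the wall velocity has a component $u_x\ne0$, then $E$ contains the further term $-u_x\int N\Theta_X$. Taking $N=u_x\Theta_X$ gives $E=-t^2u_x^2\int\Theta_X^2+O(\epsilon)$ along the path, and again $B=0$. This proves ({\it i}). Repeating the construction in disjoint regions lowers $E$ without limit, over the same barrier.

We turn to the lower bounds. The strategy, regularizing the field and extracting its phase in order to bound momentum by energy, is familiar from the scalar problem \cite{bgs,cm}. The task here is to keep track of the dependence on $v$.

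Let $0<v\le v_0$, and choose $0<\nu<1$ with $d/(1-\nu)\in I(v)$, so that
\begin{equation}
dP_2\le(1-\nu)F_2 .\label{margin}
\end{equation}
In case ({\it iii}), $\nu$ can be chosen independently of $v$. Below, $C$ denotes constants depending only on $a,b,\gamma,d,v_0$, and $C_\Lambda$ denotes constants that may also depend on a large cutoff $\Lambda$. Consider the initial part of a path on which
\begin{equation}
F\le\delta^2\sqrt v .\label{small}
\end{equation}
We show that $E\ge\nu F/2$ there, for a small $\delta$ independent of $v$.

The first step removes short waves. The first three terms of $F$ are quadratic in $(\phi-1,\chi)$. With $\mathbf p=k\hat y+\mathbf q$, their lower eigenvalue is
\[
\omega(\mathbf q)=\tfrac12(s^2+v\tau),\quad s=|\mathbf p|-k,\quad\tau=2(|\mathbf p|-p_y).
\]
Split $\psi=\tilde\psi+\psi^>$, where $\psi^>$ contains the wave vectors with $q>\Lambda\ge4(\gamma+v_0)$. For these $\omega\ge q^2/8$. Hence $\|\nabla\psi^>\|^2\le8F$ and $\|\psi^>\|^2\le8F/\Lambda^2$. Ladyzhenskaya's inequality, $\|\psi^>\|_4^2\le C\|\psi^>\|\,\|\nabla\psi^>\|$, gives $\|\psi^>\|_4^2\le CF/\Lambda$.

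For $q\le\Lambda$, the identity $q^2=s^2+k\tau$ gives $q^2/\omega\le C_\Lambda/(s^2+v)$. The integral of $q^2/\omega$ over this disc is therefore at most $C_\Lambda/\sqrt v$. By the Cauchy-Schwarz inequality and Eq.~(\ref{small}),
\[
\|\nabla\tilde\psi\|_\infty\le C_\Lambda\delta .
\]
The function $S_1[\tilde\psi]$ is band limited and has norm at most $\sqrt{2F}$, so it is also bounded by $C_\Lambda\delta$. The definition of $S_1$ then gives $\|\tilde\chi\|_\infty\le C_\Lambda\delta$. Furthermore,
\[
\big\||\tilde\psi|-1\big\|\le\|n-1\|+\|\psi^>\|\le C\sqrt F .
\]
Averaging over unit discs and using the gradient bound, we get $\big||\tilde\phi|-1\big|\le C_\Lambda\delta$ everywhere.

For small $\delta$ we thus have $|\tilde\psi|\le2$. Removing $\psi^>$ then changes $n$ and $\mathrm{Re}\,\phi^*\chi$ by at most $C\sqrt F/\Lambda$ in norm. It can only decrease the quadratic terms of $F$. Therefore
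\begin{equation}
F[\tilde\psi]\le(1+C/\Lambda)F,\qquad|P-P[\tilde\psi]|\le8F/\Lambda.\label{cut}
\end{equation}

The second step extracts the phase. Since $\tilde\phi$ has no zeros and tends to $1$ at infinity, we can write
\[
\tilde\phi=(1+\rho)e^{i\theta},\qquad\tilde\chi=(\xi+i\eta)e^{i\theta},
\]
with real $\rho,\theta,\xi,\eta$ in $H^1$. The quantities $\rho$, $\xi$, $\eta$ and $\nabla\theta$ are bounded by $C_\Lambda\delta$, although $\theta$ need not be small. We evaluate $F_2$ and $P_2$ on the perturbation $(\rho+i\theta,\ \xi+i\eta)$:
\begin{align}
F_2=\int d^2r\Big\{&\tfrac12(\rho_x-\eta_y-2\gamma\xi)^2+\tfrac12(\eta_x+\rho_y)^2\notag\\
&+\tfrac12(\theta_x+\xi_y-2\gamma\eta)^2+\tfrac12(\xi_x-\theta_y)^2\notag\\
&+2\gamma v(\xi^2+\eta^2)+2a\rho^2+2b\xi^2\Big\}.\label{F2}
\end{align}

We say that a function is controlled if its norm is at most $C\sqrt{F_2}$. The last line of Eq.~(\ref{F2}) controls $\rho$, $\xi$ and $\sqrt v\,\eta$. The first line then controls $\nabla\eta$, because
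\[
\|\rho_x-\eta_y\|^2+\|\eta_x+\rho_y\|^2=\|\nabla\rho\|^2+\|\nabla\eta\|^2 .
\]
The identity
\begin{align*}
\int\big[(\theta_x+\xi_y-2\gamma\eta)\xi_y&+(\xi_x-\theta_y)\xi_x\big]\\
&=\|\nabla\xi\|^2+2\gamma\!\int\eta_y\xi
\end{align*}
controls $\nabla\xi$. The second line of Eq.~(\ref{F2}) now controls $\theta_y$ and $\theta_x-2\gamma\eta$.

Since $2\gamma\eta_y=\partial_x\theta_y-\partial_y(\theta_x-2\gamma\eta)$, the Fourier transform of $\eta$ obeys
\[
\int d^2q\;W|\hat\eta|^2\le CF_2,\qquad W=v+q^2+q_y^2/q^2 .
\]
In polar coordinates $\int d^2q\,W^{-2}=\pi/\sqrt{v(1+v)}$. The Hausdorff-Young and H\"older inequalities therefore give
\begin{equation}
\|\eta^2\|\le C\|\hat\eta\|_{4/3}^2\le Cv^{-1/4}F_2.\label{GN}
\end{equation}
This estimate fixes the scale $\sqrt v$.

The third step bounds the nonlinear terms. The quantities $e^{-i\theta}S_1$, $e^{-i\theta}S_2$, $n-1$ and $\mathrm{Re}\,\phi^*\chi$, evaluated on $\tilde\psi$, differ from their linear forms in Eq.~(\ref{F2}) by, respectively,
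\begin{gather*}
i\rho\theta_x-(\xi+i\eta)\theta_y,\qquad i(\xi+i\eta)\theta_x-\rho\theta_y,\\
\rho^2+\xi^2+\eta^2,\qquad\rho\xi .
\end{gather*}
Each of these is bounded pointwise by
\[
C_\Lambda\delta\,\big(|\rho|+|\xi|+|\theta_y|+|\theta_x-2\gamma\eta|\big)+C\eta^2 .
\]
In addition, $P[\tilde\psi]-P_2=\int(\rho^2+\xi^2+\eta^2)\theta_y$. With $\delta'=C_\Lambda\delta+C(F_2/\sqrt v)^{1/2}$, Eq.~(\ref{GN}) yields
\begin{equation}
\Big|\sqrt{F[\tilde\psi]}-\sqrt{F_2}\Big|\le\delta'\sqrt{F_2},\quad|P[\tilde\psi]-P_2|\le\delta'F_2.\label{compare}
\end{equation}

Along the path, $F_2$ is continuous and starts from zero. Whenever $F_2\le16\delta^2\sqrt v$, we have $\delta'\le C_\Lambda\delta\le1/2$. For large $\Lambda$, Eqs.~(\ref{small}), (\ref{cut}) and (\ref{compare}) then improve this bound to $F_2\le8\delta^2\sqrt v$. Hence $F_2$ never reaches $16\delta^2\sqrt v$, and $\delta'\le C_\Lambda\delta$ throughout. Combining Eqs.~(\ref{margin}), (\ref{cut}) and (\ref{compare}), we obtain
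\[
dP\le\big[(1-\nu+C_\Lambda\delta)(1+C/\Lambda)+C/\Lambda\big]F .
\]
Choosing first $\Lambda$ large and then $\delta$ small makes the bracket at most $1-\nu/2$. Thus $E\ge\nu F/2$, as claimed.

A path that ends at $E<0$ must therefore pass through $F=\delta^2\sqrt v$. At the first such point, $E\ge\nu\delta^2\sqrt v/2$. This proves ({\it ii}) and the lower bound in Eq.~(\ref{law}).

\textit{Experimental observation}:~Equations~(\ref{vc}) and (\ref{neg}) involve only the SOC strengths and the two sound speeds $\sqrt a$ and $\sqrt b$ of the uncoupled mixture. They could be tested in a uniform gas with a weak laser obstacle, as was done for a scalar BEC \cite{raman}. For $b<a<2b$ the critical flowing speed has a kink at $\gamma_*$. By Eq.~(\ref{axis}), the mode that softens changes there from a spin wave of wave number $2\sqrt{Mm}$ to a phonon.

The texture in Eq.~(\ref{trial}) has width of order $1/\epsilon$ and length of order $1/\epsilon^2$. In a large uniform sample of side $\ell$, the barrier of the dragged ground state is therefore at most of order $\ell^{-1/2}$. Thermally activated processes should be sensitive to this, although we have not calculated their rate. A vanishing barrier does not by itself imply that a given obstacle feels a drag at zero temperature, so it does not conflict with the nearly drag-free axial motion in the simulations of Ref.~\cite{kato}.

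\textit{Perspective}:~Ref.~\cite{zzw} showed that without Galilean invariance, the spectrum at rest does not determine the critical flowing speed. For the planar Rashba ground state, the spectrum does not even determine the threshold of metastability under dragging. Bogoliubov theory finds a stable range of axial wall velocities, yet the nonlinear energy has no barrier at any nonzero one. A flow of positive cross helicity, however slow, restores the barrier.

The barrier results are mean-field statements and use two dimensions in an essential way. The barrier in three dimensions remains open. So do closed forms for flows off the strong axis of an anisotropic SOC, and for the forward Landau speed when Eq.~(\ref{fwd}) fails.

\begin{thebibliography}{99}
\bibitem{landau} Landau L. D., J. Phys. USSR, \textbf{5} (1941) 71.
\bibitem{lin} Lin Y.-J., Jim\'enez-Garc\'ia K. and Spielman I. B., Nature, \textbf{471} (2011) 83.
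\bibitem{review} Martone G. I. and Stringari S., arXiv:2608.10722.
\bibitem{zzw} Zhu Q., Zhang C. and Wu B., EPL, \textbf{100} (2012) 50003.
\bibitem{zw} Zhu Q. and Wu B., Chin. Phys. B, \textbf{24} (2015) 050507.
\bibitem{zheng} Zheng W., Yu Z.-Q., Cui X. and Zhai H., arXiv:1212.6832.
\bibitem{ozawa} Ozawa T., Pitaevskii L. P. and Stringari S., arXiv:1305.0645.
\bibitem{yu} Yu Z.-Q., arXiv:1701.08686.
\bibitem{liao} Liao R., Fialko O., Brand J. and Z\"ulicke U., Phys. Rev. A, \textbf{93} (2016) 023625.
\bibitem{he} He P.-S., Zhu Y.-H. and Liu W.-M., Phys. Rev. A, \textbf{89} (2014) 053615.
\bibitem{epjd} \textit{Superfluid critical velocity of spin-orbit coupled Bose-Einstein condensates}, Eur. Phys. J. D (2017), doi:10.1140/epjd/e2017-80209-4.
\bibitem{kato} Kato M., Zhang X.-F. and Saito H., arXiv:1707.09136.
\bibitem{wang} Wang C., Gao C., Jian C.-M. and Zhai H., Phys. Rev. Lett., \textbf{105} (2010) 160403.
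\bibitem{wuniu} Wu B. and Niu Q., Phys. Rev. A, \textbf{64} (2001) 061603.
\bibitem{choi} Radzihovsky L. and Choi S., Phys. Rev. Lett., \textbf{103} (2009) 095302.
\bibitem{jian} Jian C.-M. and Zhai H., Phys. Rev. B, \textbf{84} (2011) 060508.
\bibitem{frazier} Frazier G. R. and Berg E., arXiv:2609.20932.
\bibitem{hh} Blanc C. \textit{et al.}, arXiv:2109.14668.
\bibitem{bgs} B\'ethuel F., Gravejat P. and Saut J.-C., arXiv:0711.2408.
\bibitem{cm} Chiron D. and Mari\c{s} M., arXiv:1203.1912.
\bibitem{raman} Raman C. \textit{et al.}, Phys. Rev. Lett., \textbf{83} (1999) 2502.
\end{thebibliography}

\end{document}
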